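# Counting in generic lattices: central limit theorems in every dimension, with the optimal Berry–Esseen exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Gorodnik proved a central limit theorem, without a rate, for the number of points of a random unimodular lattice in a region of $\mathbb R^d$ defined by a product of norms, when $d\ge9$. We prove it for all $d\ge3$, with error $V^{-1/2}(\log V)^{O(1)}$ for the standardized count, where $V$ is the volume of the region. The exponent $1/2$ is optimal. So is the range $d\geq 3$: for $d=2$ we prove a central limit theorem with normalization $\sqrt{V\log V}$.

## 1. Introduction

Let $X$ be the space of unimodular lattices in $\mathbb R^d$, with invariant probability measure $\mu$ and expectation $\mathbb E$. Fix the following data:

- $k\ge2$ and positive integers $d_1,\dots,d_k$ with sum $d$;
- a linear isomorphism $L=(L_1,\dots,L_k):\mathbb R^d\to\prod_j\mathbb R^{d_j}$;
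- an interval $I\subset(0,\infty)$ with endpoints $0\le a<b<\infty$;
- a Borel set $B\subset\prod_jS^{d_j-1}$ with $\kappa(B)>0$, where $\kappa$ is the product of the surface measures (counting measure on $S^0$).

Put
$$\Omega_T=\Omega_T(I,B)=\Big\{z:\ \prod_j\|L_jz\|^{d_j}\in I,\ \ \Big(\frac{L_jz}{\|L_jz\|}\Big)_j\in B,\ \ 0<\|L_jz\|<T\text{ for all }j\Big\},$$
$$V=\operatorname{vol}\Omega_T\asymp(\log T)^{k-1},\qquad \mathcal D_T(\Lambda)=|\Lambda\cap\Omega_T|-V,$$
$$\chi_B=1+\frac{\kappa(B\cap-B)}{\kappa(B)},\qquad \sigma^2=\frac{\chi_B}{\zeta(d)}\sum_{p,q\ge1}\frac{|p^dI\cap q^dI|}{p^dq^d|I|}\quad(d\ge3).$$

Call $B$ *regular* if its $\varepsilon$-neighbourhoods satisfy $\kappa(B_\varepsilon\setminus B)\ll\varepsilon^\beta$ for some $\beta\in(0,1]$.

### Previous results

Björklund and Gorodnik [2] proved that $\mathcal D_T/\sqrt V\Rightarrow\mathcal N(0,\sigma^2)$ when $d\ge9$ and $B$ is regular with $\beta=1$. They had announced the range $d\ge4$ in [1], but explain in [2] that their argument requires $d\ge9$. To my knowledge this remains the best result for general $k$, and no rate of convergence was known.

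There are several related results.

- Dolgopyat, Fayad and Vinogradov [5, Theorem 2.1] proved a central limit theorem for Siegel transforms summed along a single diagonal element, for $d\ge3$. This is essentially the qualitative statement for $k=2$.
- Das [4] treated other domains tessellated by a single diagonal element, for $d\ge4$.
- Björklund, Fregoli and Gorodnik [3] proved a rank-two central limit theorem in $\mathbb R^3$. It concerns different domains and the two-parameter family of lattices arising in multiplicative Diophantine approximation.

These theorems also give no rate.

### New results

Write $\mathsf K(Z)=\sup_x|\mu(Z<x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. For $d\geq 3$ let $s_T^2=\operatorname{Var}\mathcal D_T$; it is given explicitly by (13). Implied constants depend only on the fixed data, and $T$ is large.

**Theorem 1.** *Let $d\ge3$ and let $B$ be regular. Then*
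$$V^{-1/2}\ \ll\ \mathsf K(\mathcal D_T/s_T)\ \ll\ V^{-1/2}(\log V)^{5k}.$$

For the normalization used in [2] we deduce the following.

**Theorem 2.** *Let $d\ge3$.*

*(i) For every Borel set $B$ with $\kappa(B)>0$, we have $\mathcal D_T/\sqrt V\Rightarrow\mathcal N(0,\sigma^2)$.*

*(ii) Let $B$ be regular. If $a=0$, then $s_T=\sigma\sqrt V$, so Theorem 1 applies as it stands. If $a>0$, there is $c_0>0$ such that*
$$\mathsf K\Big(\frac{\mathcal D_T}{\sigma\sqrt V}\Big)=\frac{c_0}{\log T}+O\Big(\frac1{(\log T)^2}+\frac{(\log V)^{5k}}{\sqrt V}\Big).$$
*For $k\ge4$ this is an asymptotic formula for the error.*

**Theorem 3.** *Let $d=2$. Then*
$$\frac{\mathcal D_T}{\sqrt{V\log V}}\Rightarrow\mathcal N\Big(0,\ \frac{\chi_B}{\zeta(2)}\cdot\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\Big).$$
*In particular, $\mathcal D_T/\sqrt V$ has no limit law.*

Theorem 3 is an analogue of results on one-dimensional Diophantine approximation that were obtained with continued fractions; see Samur [13] and Fuchs [7]. I do not know the correct power of $\log V$ in Theorem 1.

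### Method

The proof in [2] uses smoothing, truncation, multiple mixing and cumulants. We use none of these. We cut $\Omega_T$ along cones, which for $d\geq3$ gives exactly uncorrelated counts indexed by the integer points of a simplex in $\mathbb R^{k-1}$.

In §3 we show that *arbitrary* bounded functions of the counts on opposite sides of a coordinate slab of logarithmic width are almost independent. This is weaker than the usual mixing of a random field, since it does not separate a site from sites that surround it. It still suffices. At low frequencies we localize the characteristic function one coordinate at a time. At high frequencies we obtain its decay from a neighbourhood of one vertex of the simplex.

## 2. Preliminaries

### Coordinates

Write $L=cL_0$ with $c>0$ and $\det L_0=\pm1$. The map $L_0$ preserves $\mu$. Replacing $(T,I)$ by $(T/c,c^{-d}I)$, which leaves the limiting variances unchanged, we may assume that $L$ is the identity.

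Put $\nu=k-1$ and $R=d\log T$. For $z=(z_1,\dots,z_k)$ with all $z_j\neq0$, define
$$N=\prod_j\|z_j\|^{d_j},\qquad \xi=(z_j/\|z_j\|)_j,\qquad r_j=\log\frac{\|z_j\|}{\|z_k\|}\quad(1\le j\le\nu).$$
Polar coordinates give $dz=d^{-1}\,dN\,dr\,d\kappa(\xi)$. Set
$$\omega(r)=d\max(r_1,\dots,r_\nu,0)-\sum_{j\le\nu}d_jr_j .$$
Then $d\max_j\log\|z_j\|=\omega(r)+\log N$. The set $\Delta=\{\omega<1\}$ is the open simplex with vertices $-e_j/d_j$ $(j\le\nu)$ and $\mathbf p=(1,\dots,1)/d_k$. Hence
$$\Omega_T=\{N\in I,\ \xi\in B,\ r\in(R-\log N)\Delta\},\qquad V=\frac{\kappa(B)|\Delta|}{d}\int_I(R-\log x)^\nu\,dx.\tag{1}$$

### Standard facts

For a bounded Borel set $E\not\ni0$, let $Y(E)=|\Lambda\cap E|$. Siegel's formula [15] says that $\mathbb EY(E)=\operatorname{vol}E$. For $d\ge3$, Rogers' formula [12] says that
$$\operatorname{Cov}(Y(E),Y(E'))=\frac1{\zeta(d)}\sum_{p,q\ge1}\sum_\pm\operatorname{vol}(p^{-1}E\cap\pm q^{-1}E').\tag{2}$$
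Since $\sum_{p,q}\max(p,q)^{-d}<\infty$, it follows that
$$\operatorname{vol}E\le\operatorname{Var}Y(E)\ll\operatorname{vol}E.\tag{3}$$

For $d\ge3$ and fixed bounded $E$ we also have
$$\mu(Y(E)>t)\ll_E t^{-3}.\tag{4}$$
Indeed, $Y(E)\ll_E\alpha(\Lambda)$, where $\alpha(\Lambda)^{-1}$ is the least covolume of a nonzero subgroup of $\Lambda$ in its span [14, Lemma 2]. Moreover $\alpha\in L^p$ for $p<d$ [6, Lemma 3.10], which settles $d\ge4$. If $d=3$ and $\alpha(\Lambda)>t\ge1$, then $\Lambda$ or its dual has a nonzero vector shorter than $1/t$. Duality preserves $\mu$, so by Siegel's formula this has probability $O(t^{-3})$.

### Cells

Until §6 we assume that $B$ is regular. A *cell with index $n\in\mathbb Z^\nu$* is a set
$$E=\{r\in n+[0,1)^\nu,\ \ \xi\in B,\ \ N\in I',\ \ \omega(r)+\log N<R'\},$$
where $I'\subset(0,b]$ is an interval and $R'\in(0,\infty]$.

**Lemma 4.** *Let $E$ be a cell, $g\in\mathrm{SL}_d(\mathbb R)$, and let $\rho>0$ be sufficiently small. Suppose that $\|(gz)_j-z_j\|\le\rho\|z_j\|$ for all $z\in E$ and all $j$. Then $\operatorname{vol}(gE\,\triangle\,E)\ll\rho^\beta$, uniformly in $E$.*

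*Proof.* On $E$, the map $g$ moves $r$, $\xi$ and $\log N$ by $O(\rho)$. So a point of $gE\setminus E$ has $N\le2b$, $\xi\in B_{O(\rho)}$, and $r$ within $O(\rho)$ of the cube. In addition, one of the following holds:

- $r$ is outside the cube;
- $\xi\notin B$;
- $N$ is within $O(\rho)$ of an endpoint of $I'$ or of $e^{R'-\omega(r)}$.

Each alternative has volume $O(\rho^\beta)$. Since $g$ preserves volume, $\operatorname{vol}(E\setminus gE)=\operatorname{vol}(gE\setminus E)$. ∎

## 3. Independence across a slab

In this section $d\geq2$. Let $\pi(g)F=F\circ g^{-1}$ act on the space $L^2_0(X)$ of mean-zero functions. Choose two coordinates $x,y$ of $\mathbb R^d$. In the corresponding copy of $\mathrm{SL}_2(\mathbb R)$, let
$$u(s)(x,y)=(x+sy,y),\qquad u'(s)(x,y)=(x,y+sx).$$
The next lemma is a quantitative form of Kazhdan's argument for $\mathrm{SL}_2\ltimes\mathbb R^2$ [10].

**Lemma 5.** *For $w>0$ and $M\in\mathbb N$ put*
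$$A=\frac1M\sum_{j=1}^M\pi(u(3jw)),\qquad A'=\frac1M\sum_{j=1}^M\pi(u'(3j/w)).$$
*Then $\|(A')^*A\|\le2M^{-1/2}$ on $L_0^2(X)$.*

*Proof.* First consider any unitary representation $\pi$ of $\mathrm{SL}_2(\mathbb R)$ that admits a projection-valued measure $\mathsf P$ on $\mathbb R^2\setminus\{0\}$ with $\pi(g)\mathsf P(C)\pi(g)^{-1}=\mathsf P(gC)$. Partition $\mathbb R^2\setminus\{0\}$ into
$$C=\{|x|\le w|y|\},\qquad C'=\{|x|>w|y|\}.$$
The sets $u(3jw)C$, $j\in\mathbb Z$, are pairwise disjoint. So for every $f$ the vectors $\pi(u(-3jw))\mathsf P(C)f$ are orthogonal, and
$$\|\mathsf P(C)A\|=\|A^*\mathsf P(C)\|\le M^{-1/2}.$$
Likewise $\|(A')^*\mathsf P(C')\|\le M^{-1/2}$. Inserting $1=\mathsf P(C)+\mathsf P(C')$ between $(A')^*$ and $A$ gives the bound.

Suppose that $d\ge3$. Choose a third coordinate $x_3$, and for $v\in\mathbb R^2$ let $n_v\in \mathrm{SL}_d(\mathbb R)$ add $x_3v$ to $(x,y)$. By the spectral theorem,
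$$\pi(n_v)=\int_{\mathbb R^2}e^{\mathrm i\det(v,v')}\,d\mathsf P(v').$$
The relation $gn_vg^{-1}=n_{gv}$ gives the required equivariance. By Moore's theorem [11], noncompact closed subgroups of $\mathrm{SL}_d(\mathbb R)$ act ergodically on $X$, so $\mathsf P(\{0\})=0$.

Suppose that $d=2$. The regular representation admits such a measure: let $\mathsf P(C)$ be multiplication by the indicator of $\{g:ge_1\in C\}$. The representation $L^2_0(X)$ is tempered, because the Laplacian on the modular surface has no spectrum in $(0,1/4)$; see [9]. Hence the norm of a finitely supported measure acting on $L^2_0(X)$ is at most its norm in the regular representation. ∎

**Proposition 6.** *Let $1\le i\le\nu$, and let $c$ and $m\ge0$ be integers. Let $F$ be a function of the numbers of lattice points, or of primitive lattice points, in at most $q$ cells with $n_i<c$. Let $G$ be such a function for at most $q$ cells with $n_i\ge c+m$. If $|F|,|G|\le1$, then*
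$$|\mathbb E[FG]-\mathbb EF\,\mathbb EG|\ll q^{1/2}e^{-\beta m/8}.$$

*Proof.* We may assume that $m$ is large. Let $x$ be a coordinate of $z_i$ and $y$ a coordinate of $z_k$. Put
$$w=e^{c+m/2},\qquad M=\lceil e^{m/4}\rceil,\qquad \rho=6e^{-m/4}.$$

On a cell $E$ used by $G$ we have $\|z_k\|\le e^{-c-m}\|z_i\|$. For $1\le j\le M$, the map $g=u(3jw)$ therefore moves $z_i$ by at most $\rho\|z_i\|$, and it fixes the other blocks. We have $G(g^{-1}\Lambda)=G(\Lambda)$ unless $\Lambda$ meets one of the sets $gE\,\triangle\,E$. By Lemma 4 and Siegel's formula, this has probability $O(q\rho^\beta)$. Hence $G_0=G-\mathbb EG$ satisfies
$$\|AG_0-G_0\|_2\ll(q\rho^\beta)^{1/2}.$$

On a cell used by $F$ we have $\|z_i\|\le e^c\|z_k\|$, so $u'(3j/w)$ moves $z_k$ by at most $\rho\|z_k\|$. Thus $F_0=\overline{F-\mathbb EF}$ satisfies $\|A'F_0-F_0\|_2\ll(q\rho^\beta)^{1/2}$.

By Lemma 5, $|\langle G_0,F_0\rangle|\ll M^{-1/2}+(q\rho^\beta)^{1/2}$. ∎

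## 4. A lemma on products

The following is a variant of Heinrich's factorization method for $m$-dependent variables [8]. It is essential here that $Z_0$ need not be close to $1$.

**Lemma 7.** *Let $Z_0,\dots,Z_\ell$ be random variables of modulus one. Put $g_j=\mathbb E[Z_0\cdots Z_j]$ and $h_j=\mathbb E[Z_1\cdots Z_j]$, with $h_0=1$. Assume the following for $1\le j\le\ell$:*

*(a) $\|Z_j-1\|_2\le1/100$ and $|h_j|\ge1/2$;*

*(b) $|\mathbb E[FG]-\mathbb EF\,\mathbb EG|\le e^{-12\ell}\|F\|_\infty\|G\|_\infty$ whenever $F$ is a function of $(Z_p)_{p<j}$ and $G$ is a function of $(Z_p)_{p>j}$.*

*Then*
$$\Big|g_\ell-\frac{h_\ell}{h_{\ell-1}}\,g_{\ell-1}\Big|\le3^{-\ell}.$$

*Proof.* Put $\delta=1/100$, $\eta_j=Z_j-1$ and $\varepsilon=e^{-12\ell}\le(\delta^2/8)^\ell$. For $p$ pairwise non-adjacent indices in $\{1,\dots,\ell\}$, repeated use of (b) gives
$$\mathbb E\prod|\eta_j|^2\le\delta^{2p}+p4^p\varepsilon\le2\delta^{2p}.$$
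Separating even from odd indices and applying Cauchy–Schwarz, we get
$$\mathbb E|\eta_{j-l+1}\cdots\eta_j|\le2\delta^l\qquad(1\le l\le j).\tag{5}$$

Substituting $Z_p=1+\eta_p$ successively for $p=j,j-1,\dots,1$ gives the identity
$$Z_1\cdots Z_j=\sum_{l=0}^{j-1}(Z_1\cdots Z_{j-l-1})(\eta_{j-l+1}\cdots\eta_j)+\eta_1\cdots\eta_j .$$
The index $j-l$ is absent from the $l$-th summand. Let $c_{j,l}=\mathbb E[\eta_{j-l+1}\cdots\eta_j]$, with $c_{j,0}=1$. By (b) and (5),
$$\Big|g_j-\sum_{l=0}^{j-1}c_{j,l}\,g_{j-l-1}\Big|\le2^j\varepsilon+2\delta^j\le3\delta^j .$$
The same bound holds with $h$ in place of $g$.

Let $f_j=g_j/h_j$, so that $|f_j|\le2$. Since $h_j(f_j-f_{j-1})=g_j-f_{j-1}h_j$, we obtain
$$\Big|h_j(f_j-f_{j-1})-\sum_{l=1}^{j-1}c_{j,l}\,h_{j-l-1}(f_{j-l-1}-f_{j-1})\Big|\le9\delta^j.$$
So $x_j=|f_j-f_{j-1}|$ satisfies
$$x_j\le18\delta^j+4\sum_{l=1}^{j-1}\delta^l\sum_{p=j-l}^{j-1}x_p .$$
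If $x_p\le3^{-p}$ for $1\le p<j$, then
$$3^jx_j\le18(3\delta)^j+6\sum_{l\ge1}(3\delta)^l<1.$$
By induction $x_\ell\le3^{-\ell}$. The quantity to be bounded is $|h_\ell|x_\ell$. ∎

## 5. Proof of Theorem 1

### 5.1 The random field

Put
$$\lambda=\log V\asymp\log R,\qquad\ell=\lceil10\lambda\rceil,\qquad m=\lceil100\ell/\beta\rceil.$$
For $n\in\mathbb Z^\nu$ let
$$E_n=\Omega_T\cap\{r\in n+[0,1)^\nu\},\qquad X_n=Y(E_n)-\operatorname{vol}E_n .$$
Since $r(tz)=r(z)$ for all real $t\ne0$, formula (2) shows that the $X_n$ are **pairwise orthogonal**.

Set $n_k=0$. The unimodular map that multiplies each $z_j$ by $\exp(-n_j+d^{-1}\sum_id_in_i)$ sends $E_n$ into a fixed ball. So (4) gives, uniformly in $n$ and $T$,
$$\mu(|X_n|>t)\ll t^{-3}.\tag{6}$$

For a finite set $Q\subset\mathbb Z^\nu$ put
$$S(Q)=\sum_{n\in Q}X_n,\qquad v(Q)=\mathbb ES(Q)^2 .$$
Then $v$ is additive and $v(Q)\ll|Q|$.

Let $\Pi$ be the set of $n$ whose cube $n+[0,1)^\nu$ meets $(R+10\lambda)\Delta$. It has diameter $O(R)$, so $|\Pi|\ll V$. By (1), the cells $E_n$ with $n\notin\Pi$ lie in $\{N\le V^{-10}\}$ and have total volume $O(V^{-9})$. Put $s^2=v(\Pi)$. Orthogonality and (3) give
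$$\|\mathcal D_T-S(\Pi)\|_2^2=s_T^2-s^2\ll V^{-9},\qquad s^2\asymp V.\tag{7}$$

### 5.2 Localization

Fix a real $\theta$ with $V^{-2}\le|\theta|\le1$, and let $\varphi(Q)=\mathbb Ee^{\mathrm i\theta S(Q)}$. Call $Q\subset\Pi$ *small* if $\theta^2v(Q)\le10^{-4}$. Subsets of small sets are small. For small $Q$ we have
$$\|e^{\mathrm i\theta S(Q)}-1\|_2\le10^{-2},\qquad|\varphi(Q)-1|\le\tfrac12\theta^2v(Q)\le10^{-4}.$$
Using the principal logarithm, define for small $Q$
$$\mathcal E(Q)=\log\varphi(Q)+\tfrac12\theta^2v(Q).$$

Given any $Q\subset\Pi$ and a direction $i$, define the slices and windows
$$Q_j=\{n\in Q:jm\le n_i<(j+1)m\},\qquad Q_{\le j}=\bigcup_{p\le j}Q_p,$$
$$W_j=Q_{j-\ell+1}\cup\dots\cup Q_j,\qquad W_j'=W_j\setminus Q_j.$$
**If $W_j$ is small**, then
$$\Big|\varphi(Q_{\le j})-\frac{\varphi(W_j)}{\varphi(W'_j)}\,\varphi(Q_{\le j-1})\Big|\le3^{-\ell}\le V^{-10}.\tag{8}$$
This is Lemma 7 with $Z_0=e^{\mathrm i\theta S(Q_{\le j-\ell})}$ and $Z_p=e^{\mathrm i\theta S(Q_{j-\ell+p})}$ for $1\le p\le\ell$. Hypothesis (a) follows from smallness. Hypothesis (b) follows from Proposition 6, because $|\Pi|^{1/2}e^{-\beta m/8}=o(e^{-12\ell})$.

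**Lemma 8.** *Every small $Q$ satisfies $|\mathcal E(Q)|\ll\lambda^{5\nu+1}|\theta|^3|Q|$.*

*Proof.* We prove the following by induction on $i=0,\dots,\nu$. If $Q$ is small and each of the coordinates $n_{i+1},\dots,n_\nu$ is confined on $Q$ to $\ell m$ consecutive integers, then
$$|\mathcal E(Q)|\ll\lambda^{4\nu+1+i}|\theta|^3|Q|.\tag{9}$$

Let $i=0$, so that $p=|Q|\ll\lambda^{2\nu}$. The function $\psi(x)=|x|^3/(1+|x|)$ is convex and satisfies $\psi(px)\le p^3\psi(x)$. Also
$$|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le\min(x^2,|x|^3)\le2\psi(x).$$
By (6), $\mathbb E\psi(\theta X_n)\ll|\theta|^3\log(2/|\theta|)\ll\lambda|\theta|^3$. Convexity now gives
$$\big|\varphi(Q)-1+\tfrac12\theta^2v(Q)\big|\le\frac2p\sum_{n\in Q}\mathbb E\psi(p\theta X_n)\ll p^3\lambda|\theta|^3.$$
Moreover $|\log\varphi(Q)-\varphi(Q)+1|\ll\theta^4p^2$. This proves (9) for $i=0$.

For $i\ge1$, slice $Q$ in direction $i$. All four values of $\varphi$ in (8) are within $10^{-4}$ of $1$. Taking logarithms and using the additivity of $v$, we get
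$$\mathcal E(Q_{\le j})-\mathcal E(Q_{\le j-1})=\mathcal E(W_j)-\mathcal E(W_j')+O(V^{-10}).$$
Sum this over the at most $|Q|$ indices $j$ with $Q_j\ne\emptyset$. The induction hypothesis applies to $W_j$ and $W_j'$. Since $\sum_j|W_j|\le\ell|Q|$ and $V^{-10}\le|\theta|^3$, we obtain (9). ∎

From now on, slice $\Pi$ in direction $1$. For $j_0\in\mathbb Z$ put
$$U=\{n\in\Pi:n_1\ge j_0m\},\qquad U^+=\{n\in\Pi:n_1\ge(j_0-\ell)m\},\qquad \tau=\lambda^{5\nu+2}|\theta|^3|U^+|.$$
We claim that **if $\tau\le1$ and all windows $W_j$ with $j\ge j_0$ are small**, then
$$\varphi(\Pi)=\varphi(\Pi\setminus U)\exp\big(-\tfrac12\theta^2v(U)+O(\tau)\big)+O(V^{-9}).\tag{10}$$

Indeed, the ratio in (8) equals $\exp(-\frac12\theta^2v(\Pi_j)+\epsilon_j)$, where $\epsilon_j=\mathcal E(W_j)-\mathcal E(W'_j)$. Lemma 8 and the bound $\sum_{j\ge j_0}|W_j|\le\ell|U^+|$ give $\sum_{j\ge j_0}|\epsilon_j|\ll\tau$. In particular, all partial products of these ratios are $O(1)$. Iterating (8) over the $O(V)$ nonempty slices with $j\ge j_0$ proves (10).

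### 5.3 Low frequencies

Let $\theta=t/s$ with $V^{-1}\le|t|\le\lambda$. Every window has $O(\lambda^2R^{\nu-1})$ elements. So $\theta^2v(W_j)\ll\lambda^4/R=o(1)$, and every window is small.

Choose $j_0$ so that $U=\Pi$. Then $\tau\ll\lambda^{5\nu+2}|t|^3V^{-1/2}=o(1)$, and (10) gives
$$\big|\mathbb Ee^{\mathrm itS(\Pi)/s}-e^{-t^2/2}\big|\ll\lambda^{5\nu+2}V^{-1/2}|t|^3e^{-t^2/2}+V^{-9}.\tag{11}$$

### 5.4 High frequencies

For larger $\theta$ most windows need not be small, but those near the vertex $R\mathbf p$ still are. For $\lambda^3\le h\le R$ let
$$\mathrm{Cap}(h)=\{n\in\Pi:n_1\ge R/d_k-h\}.$$
It has two properties.

*Its diameter is $O(h)$.* The function $r_1$ attains its maximum $1/d_k$ on $\overline\Delta$ only at the vertex $\mathbf p$. Barycentric coordinates therefore give $\|r-H\mathbf p\|\ll H/d_k-r_1$ for $r\in H\overline\Delta$. Apply this with $H=R+10\lambda$.

*It satisfies $v(\mathrm{Cap}(h))\gg h^\nu$.* Take $H=R-\log b$. By convexity, the simplex $(H-h/4)\mathbf p+(h/4)\Delta$ lies in $H\Delta$. On it, $r_1\ge H/d_k-h/2$. It contains $\gg h^\nu$ unit lattice cubes, and their indices lie in $\mathrm{Cap}(h)$. For each of them $\operatorname{vol}E_n=|I|\kappa(B)/d$. Now use (3).

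Let $\lambda/s\le|\theta|\le\lambda^{-5k}$, and define $h$ by $\theta^2h^\nu=\lambda^{3/2}$. Then $h\ge\lambda^{10}$ and $h=o(R)$. With $j_0=\lfloor(R/d_k-h)/m\rfloor$ we have
$$\mathrm{Cap}(h)\subset U\subset U^+\subset\mathrm{Cap}(2h).$$
For $j\ge j_0$,
$$\theta^2v(W_j)\ll\theta^2\lambda^2h^{\nu-1}=\lambda^{7/2}/h=o(1).$$
Also $\tau\ll\lambda^{5\nu+7/2}|\theta|\le\lambda^{-3/2}$, and $\theta^2v(U)\gg\lambda^{3/2}$. Since $|\varphi(\Pi\setminus U)|\le1$, formula (10) gives, for some $c>0$,
$$|\varphi(\Pi)|\ll e^{-c\lambda^{3/2}}+V^{-9}\ll V^{-9}.\tag{12}$$

### 5.5 Conclusion

Esseen's smoothing inequality, with $t_0=s\lambda^{-5k}$, states that
$$\mathsf K(S(\Pi)/s)\ll\frac1{t_0}+\int_{|t|\le t_0}\big|\mathbb Ee^{\mathrm itS(\Pi)/s}-e^{-t^2/2}\big|\frac{dt}{|t|}.$$
For $|t|\le V^{-1}$ the difference is at most $t^2$. For $V^{-1}\le|t|\le\lambda$ use (11), and for $\lambda\le|t|\le t_0$ use (12). The total is $O(V^{-1/2}\lambda^{5k})$.

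By (7) and Chebyshev's inequality, $|\mathcal D_T/s_T-S(\Pi)/s|\le V^{-1}$ outside a set of measure $O(V^{-1})$. This proves the upper bound.

For the lower bound, note that $\mathcal D_T+V$ is an integer. So the distribution function of $\mathcal D_T/s_T$ is constant on an open interval of length $1/s_T$ inside $[-1,1]$. On that interval $\Phi$ increases by $\gg1/s_T\asymp V^{-1/2}$. ∎

## 6. Proof of Theorem 2

Let $V(J)=\operatorname{vol}\Omega_T(J,B)$ and $I_{p,q}=I\cap\big(\tfrac{\max(p,q)}{\min(p,q)}\big)^dI$. For $c\ge1$ we have
$$c\Omega_T\cap\pm\Omega_T=\Omega_T(I\cap c^dI,B\cap\pm B).$$
So (2) gives, as in [2],
$$s_T^2=\frac{\chi_B}{\zeta(d)}\sum_{p,q\ge1}\frac{V(I_{p,q})}{\max(p,q)^d},\qquad\text{while}\qquad\sigma^2=\frac{\chi_B}{\zeta(d)}\sum_{p,q\ge1}\frac{|I_{p,q}|/|I|}{\max(p,q)^d}.\tag{13}$$

*Proof of (ii).* If $a=0$, then $I_{p,q}=I$, and so $s_T^2=\sigma^2V$.

Let $a>0$, and let $\bar l$ be the mean of $\log x$ on $I$. By (1), uniformly in $J\subset I$,
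$$\frac{V(J)}V=\frac{|J|}{|I|}-\frac{\nu}{R|I|}\int_J(\log x-\bar l)\,dx+O(R^{-2}).$$
Each $I_{p,q}$ is empty or a final segment of $I$. The integral over it is therefore nonnegative, and it is positive when $1<(q/p)^d<b/a$. Hence
$$s_T^2=\sigma^2V\big(1-\gamma/R+O(R^{-2})\big)\qquad\text{with }\gamma>0.$$
For small $\varepsilon>0$ we have $\sup_x|\Phi((1+\varepsilon)x)-\Phi(x)|=\varepsilon/\sqrt{2\pi e}+O(\varepsilon^2)$. Theorem 1 now gives (ii), with $c_0=\gamma/(2d\sqrt{2\pi e})$.

*Proof of (i).* For regular $B$ this follows from (ii). Finite unions of products of spherical caps are regular, so for any Borel $B$ there are regular sets $B'$ with $\kappa(B\triangle B')$ arbitrarily small. By (1) and (3), uniformly in $T$ and $B'$,
$$R^{-\nu}\|\mathcal D_T^B-\mathcal D_T^{B'}\|_2^2\ll\kappa(B\triangle B').$$
The variable $R^{-\nu/2}\mathcal D_T^{B'}$ has a centred normal limit, whose variance is a fixed multiple of $\kappa(B')+\kappa(B'\cap-B')$. Letting $\kappa(B\triangle B')\to0$ proves (i). ∎

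## 7. Proof of Theorem 3

Now $d=2$, $\nu=1$ and $\omega(r)=|r|$. Every $B$ is regular with $\beta=1$. Put $\lambda=\log V$ and $J=\lfloor R\rfloor$.

By (1), $\Omega_T$ differs from $\Omega^*=\{N\in I,\ \xi\in B,\ -J\le r<J\}$ by a set of volume $O(1)$. By Siegel's formula it suffices to treat $\Omega^*$. Note that $V=\kappa(B)(b-a)J+O(1)$.

For $0<x\le b$ let
$$w(x)=\#\{p\ge1:p^2x\in I\}=(\sqrt b-\sqrt a)x^{-1/2}+O(1).$$
For an interval $K\subset(0,b]$, let $Y_n^K$ be the sum of $w(N(z))$ over primitive $z\in\Lambda$ with $r(z)\in[n,n+1)$, $\xi(z)\in B$ and $N(z)\in K$. Then
$$|\Lambda\cap\Omega^*|=\sum_{-J\le n<J}Y_n^{(0,b]}.$$

The set $\{r\in[n,n+1),\ N\le x\}$ lies in an origin-centred rectangle of area $O(x)$. Such a rectangle of bounded area contains $O(1)$ primitive points: either its lattice points are collinear, or Pick's theorem bounds their number. Hence
$$\|Y_n^K\|_\infty\ll(\inf K)^{-1/2}.\tag{14}$$

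**Lemma 9.** *We have $\mathbb EY_n^K\ll(\sup K)^{1/2}$. Moreover, uniformly over intervals $K$ with $\inf K>0$ and finite sets $Q\subset\mathbb Z$,*
$$\operatorname{Var}\sum_{n\in Q}Y_n^K=|Q|\Big(c_*\log\frac{\sup K}{\inf K}+O(1)\Big),\qquad c_*=\frac{\kappa(B)\chi_B(\sqrt b-\sqrt a)^2}{2\zeta(2)}.$$

*Proof.* We use the standard unfolding formula
$$\mathbb E\sum_{z\in\Lambda\text{ primitive}}f(z,\Lambda)=\frac1{\zeta(2)}\int_{\mathbb R^2}\int_0^1f\big(z,\mathbb Zz+\mathbb Z(z^*+tz)\big)\,dt\,dz,$$
where $f\geq0$ and $\det(z,z^*)=1$. It gives $\mathbb EY_n^K\ll\int_Kw\ll(\sup K)^{1/2}$.

*Linearly independent pairs.* Let $C$ be a bounded symmetric convex set, and fix $z$. For an integer $q\ne0$, the $t$-average of the number of lattice points in $C\cap(qz^*+\mathbb Rz)$ equals
$$l(q)=|\{y\in\mathbb R:qz^*+yz\in C\}|.$$
The function $l$ on $\mathbb R$ is even, nonincreasing on $[0,\infty)$, and has integral $\operatorname{vol}C$. Thus $\sum_{q\ne0}l(q)\le\operatorname{vol}C$. Consequently the expected number of linearly independent primitive pairs in $E\times C$ is at most $\operatorname{vol}E\operatorname{vol}C$.

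Put $x_p=\min(\sup K,b/p^2)$. Then $w\mathbf 1_K\le\sum_{p\ge1}\mathbf 1_{(0,x_p]}$ and $\sum_px_p\ll(\sup K)^{1/2}$. Using the rectangles above, independent pairs therefore contribute $O((\sup K\sup K')^{1/2})$ to $\mathbb E[Y_n^KY_{n'}^{K'}]$.

*Dependent pairs.* These are the pairs $(z,\pm z)$, which occur only when $n=n'$. We conclude that
$$\operatorname{Var}Y_n^K=\frac{\kappa(B)\chi_B}{2\zeta(2)}\int_Kw^2+O(1)=c_*\log\frac{\sup K}{\inf K}+O(1),$$
$$|\operatorname{Cov}(Y_n^K,Y_{n'}^{K'})|\ll(\sup K\sup K')^{1/2}\qquad(n\ne n').\tag{15}$$

*Summability of covariances.* Let $n'=n+m+1$ with $m\ge0$, and put $\eta=e^{-m/20}$. Split $K$ into $K^-=K\cap(0,\eta]$ and $K^+=K\setminus K^-$. By (15), the covariances involving $K^-$ are $O(\eta^{1/2})$.

The variable $Y_n^{K^+}$ is the sum of the primitive counts in $O(\eta^{-1/2})$ cells, namely those with $I'=K^+\cap p^{-2}I$. By Proposition 6 and (14),
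$$|\operatorname{Cov}(Y_n^{K^+},Y_{n'}^{K^+})|\ll\eta^{-5/4}e^{-m/8}=e^{-m/16}.$$
So $|\operatorname{Cov}(Y_n^K,Y_{n'}^K)|\ll e^{-m/40}$ uniformly in $K$, and the lemma follows. ∎

To finish the proof, split $(0,b]$ into
$$K_0=(0,1/V],\qquad K_1=(1/V,\lambda^8/V],\qquad K_2=(\lambda^8/V,b].$$
By Lemma 9, the centred contribution of $K_0$ is $O(\sqrt V)$ in $L^1$, and that of $K_1$ has variance $O(V\log\lambda)$. Both are negligible on the scale $\sqrt{V\lambda}$.

For $K_2$ we use Bernstein's block method. Divide $[-J,J)$ into blocks of length $\lceil\lambda^2\rceil$ separated by gaps of length $\lceil40\lambda\rceil$. The gaps and the final incomplete block contain $o(V)$ indices. By Lemma 9, their contribution has variance $o(V\lambda)$.

The blocks involve $O(V^{3/2})$ cells in total. By Proposition 6, the characteristic function of the sum over all blocks differs from the product of the block characteristic functions by $O(V\cdot V^{3/4}\cdot V^{-5})=o(1)$. We may therefore treat the centred block sums as independent.

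By (14), each block sum is bounded by $O(\lambda^{-2}\sqrt V)=o(\sqrt{V\lambda})$, so Lindeberg's condition holds. By Lemma 9, their variances add up to
$$(1+o(1))\,2Jc_*\lambda=(1+o(1))\,\frac{\chi_B}{\zeta(2)}\cdot\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\,V\log V.$$
Lindeberg's theorem completes the proof. ∎

## References

1. M. Björklund, A. Gorodnik, *Central limit theorems in the geometry of numbers*, arXiv:1706.09218.
2. M. Björklund, A. Gorodnik, *Central limit theorems for generic lattice point counting*, Selecta Math. 29 (2023), article 12. Preprint: *Counting in generic lattices and higher rank actions*, arXiv:2101.04931.
3. M. Björklund, R. Fregoli, A. Gorodnik, *Central limit theorems in multiplicative Diophantine approximation*, arXiv:2601.13726.
4. S. Das, *Central limit theorems for lattice point counting on tessellated domains*, arXiv:2406.05429.
5. D. Dolgopyat, B. Fayad, I. Vinogradov, *Central limit theorems for simultaneous Diophantine approximations*, J. Éc. polytech. Math. 4 (2017); arXiv:1605.00311.
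6. A. Eskin, G. Margulis, S. Mozes, *Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture*, Ann. of Math. 147 (1998).
7. M. Fuchs, *On a problem of W. J. LeVeque concerning metric diophantine approximation*, Trans. Amer. Math. Soc. 355 (2003), 1787–1801.
8. L. Heinrich, *A method for the derivation of limit theorems for sums of m-dependent random variables*, Z. Wahrsch. Verw. Gebiete 60 (1982), 501–515.
9. H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.
10. D. Kazhdan, *Connection of the dual space of a group with the structure of its closed subgroups*, Funct. Anal. Appl. 1 (1967).
11. C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966).
12. C. A. Rogers, *Mean values over the space of lattices*, Acta Math. 94 (1955).
13. J. D. Samur, *A functional central limit theorem in Diophantine approximation*, Proc. Amer. Math. Soc. 111 (1991), 901–911.
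14. W. M. Schmidt, *Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height*, Duke Math. J. 35 (1968).
15. C. L. Siegel, *A mean value theorem in geometry of numbers*, Ann. of Math. 46 (1945).
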